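\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}[1]{\mathbb{E}\!\left[#1\right]}
\renewcommand{\P}[1]{\mathbb{P}\!\left(#1\right)}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Counting the rationalizable strategies of a random game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an $n\times n$ two-player game with i.i.d.\ payoffs, let $R_n$ be the number of rationalizable strategies of one player. By results of Pei and Takahashi, $R_n$ is always at least of order $\sqrt n$, and $R_n=n$ with high probability if the payoffs have a finite third moment. We locate the transition between these extremes. A finite mean already gives $R_n=n$. For nonnegative payoffs with tail index $\gamma\in(0,1)$, the ratio $R_n/n$ converges to an explicit constant $q_\gamma<1$, which is positive if and only if $\gamma>1/2$. For $\gamma<1/2$ and a regular density, $R_n/\sqrt n$ has an explicit limit law. We also find, for every atomless payoff distribution, the exponential size at which an $m\times n$ game passes from having almost all columns rationalizable to having almost none.
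\end{abstract}

\section{Introduction}
Suppose that the payoffs of a two-player game are drawn independently at random, and that the players keep discarding strategies that are strictly dominated by a mixed strategy. How many strategies remain at the end? How does the answer depend on the distribution of the payoffs? We first fix the model.

Let $X$ be a real random variable without atoms. Let $A$ and $B$ be $m\times n$ matrices whose $2mn$ entries are independent copies of $X$. They are the payoffs of the row player and the column player, respectively. For a nonempty $I\subset[m]:=\{1,\ldots,m\}$, a \emph{belief} on $I$ is a probability vector supported in $I$, and we put
\[
 \beta_B(I):=\Bigl\{j\in[n]\Bigm| (p^\top B)_j=\max_{j'}(p^\top B)_{j'}\ \text{for some belief $p$ on $I$}\Bigr\}.
\]
The set $\beta_A(J)$ of rows that are best responses to a belief on $J\subset[n]$ is defined in the same way. The \emph{rationalizable} strategies \citep{ber84,pea84} form the largest pair $(I,J)$ with $I\subset\beta_A(J)$ and $J\subset\beta_B(I)$. With two players, they are exactly the survivors of the elimination described above \citep{pea84}. We write $R_{m,n}$ and $C_{m,n}$ for the numbers of rationalizable rows and columns, and $R_n:=R_{n,n}$.

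Throughout, the law of $X$ is fixed and $H(t):=\P{X>t}$. We say that $X$ has \emph{tail index} $\gamma$ if $H(ut)/H(t)\to u^{-\gamma}$ as $t\to\infty$ for each $u>0$. Adding a constant to $X$ changes nothing, so our results for $X\ge0$ cover all payoffs that are bounded below. ``With high probability'' (w.h.p.) means with probability tending to one.

\subsection{Square games}
The closest earlier work is that of \citet{pei19}, who treat symmetric games and extend their findings to two independent matrices. They show that allowing only point beliefs leaves a number of strategies of order $\sqrt n$, whatever the law of $X$ is. This is a lower bound for $R_n$, and they show that suitably chosen distributions attain it with probability close to one. In the other direction, they prove that all strategies are rationalizable w.h.p.\ when $X$ has a finite third moment.

This leaves open what happens for a fixed distribution with a heavier tail: at which point elimination starts to remove strategies, at which point it removes almost all of them, and whether anything lies in between. To our knowledge these questions have not been answered. We show that the two points are the tail indices $1$ and $1/2$. For a different solution concept, the role of tails in random games was studied by \citet{har08}.

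\subsection{Imbalanced games and random convex hulls}
\citet{alo21} studied domination by pure strategies, for which the law of $X$ is irrelevant. They found that elimination becomes effective when one player has far more strategies than the other. With mixed strategies, we have to decide whether a random vector lies below the convex hull of the others. Exponential thresholds for random convex hulls go back to \citet{dye92} for the cube, and were extended to a class of product measures by \citet{gat09}. We follow their use of the Cram\'er transform. For the passage from halfspaces to the convex hull, we use the following result.

\begin{thm}[\citealp{hay23}]\label{thm:hlo}
Let $W$ be a random vector in $\R^d$, and suppose that $y\in\R^d$ has Tukey depth $\alpha:=\inf_{c\ne0}\P{\ip{c,W-y}\ge0}>0$. If $N\ge3d/\alpha$, then $y$ lies in the convex hull of $N$ independent copies of $W$ with probability greater than $1-2^{-d}$.
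\end{thm}

\subsection{Organization of the paper}
The contents are divided as follows.
\begin{itemize}
 \item Section \ref{sec:red}: Reduction of the elimination to a fixed-point problem on the integers
 \item Section \ref{sec:mean}: Payoffs with a finite mean or with tail index $1$
 \item Section \ref{sec:lin}: The limit of $R_n/n$ for tail index less than $1$
 \item Section \ref{sec:sqrt}: The limit law of $R_n/\sqrt n$ for tail index less than $1/2$
 \item Section \ref{sec:imb}: The threshold for imbalanced games
\end{itemize}

Section \ref{sec:red} removes the dependence between the rounds of elimination. In Section \ref{sec:mean}, we replace the third moment by the first moment of the positive part (Theorem \ref{thm:mean}):
\begin{thm*}
If $\E{X^+}<\infty$, then $R_n=n$ w.h.p. If $X\ge0$ has tail index $1$, then $R_n/n\to1$ in probability.
\end{thm*}

For $\gamma\in(0,1)$, let $(S_q)_{q\ge0}$ be the stable subordinator whose jumps larger than $u$ occur at rate $u^{-\gamma}$. Define
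\[
 \Phi(q):=\P{S_q\ge1},\qquad q_\gamma:=\max\{q\in[0,1]\mid\Phi(q)=q\}.
\]
Section \ref{sec:lin} contains our main result (Theorem \ref{thm:lin}):
\begin{thm*}
If $X\ge0$ has tail index $\gamma\in(0,1)$, then $R_n/n\to q_\gamma$ in probability. We have $q_\gamma=0$ for $\gamma\le1/2$ and $0<q_\gamma<1$ for $\gamma>1/2$.
\end{thm*}

Section \ref{sec:sqrt} shows that the order drops all the way to $\sqrt n$ below $1/2$. The assumption made there holds for the Pareto, Fr\'echet and positive stable laws. With $I_0$ denoting the modified Bessel function, we prove the following (Theorem \ref{thm:sqrt}):
\begin{thm*}
Let $X\ge0$ have a density $h$ such that $th(t)/H(t)$ is bounded and tends to $\gamma\in(0,1/2)$ as $t\to\infty$. Then $R_n^2/n$ converges in distribution to the law with density
\[
 (1-c_\gamma)\,e^{-(1+c_\gamma)t}I_0(2\sqrt{c_\gamma}\,t),\quad t>0,
 \qquad\text{where}\quad c_\gamma:=1-\frac{\Gamma(1-\gamma)^2}{\Gamma(1-2\gamma)}.
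\]
\end{thm*}

Finally, put $\Lambda^*(x):=\sup_{\theta\ge0}\bigl(\theta x-\log\E{e^{\theta X}}\bigr)$ and $\rho_X:=\E{\Lambda^*(X)}$. Section \ref{sec:imb} needs no assumption on the tails (Theorem \ref{thm:imb}):
\begin{thm*}
Let $m\to\infty$ and $(\log n)/m\to\rho\in(0,\infty)$. Then $C_{m,n}/n$ tends in probability to $1$ if $\rho<\rho_X$, and to $0$ if $\rho>\rho_X$.
\end{thm*}

Section \ref{sec:con} lists what remains open.

\section{Reduction to a fixed-point problem}\label{sec:red}
Every round of the elimination looks at the same two matrices, so the rounds are dependent. Symmetry nevertheless lets us replace the surviving sets by initial segments. Define
\[
 f(i):=|\beta_B([i])|,\qquad g(j):=|\beta_A([j])|,\qquad
 i^*:=\max\{i\in[m]\mid g(f(i))\ge i\}.
\]
The functions $f$ and $g$ are independent, positive and nondecreasing. They have the same law when $m=n$.

\begin{prop}\label{prop:red}
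The pair $(R_{m,n},C_{m,n})$ has the same distribution as $(i^*,f(i^*))$.
\end{prop}
\begin{proof}
Put $I_0=[m]$, $J_k=\beta_B(I_k)$ and $I_{k+1}=\beta_A(J_k)$. By monotonicity, these sets decrease to the rationalizable sets. Likewise, the integers $i_0=m$, $j_k=f(i_k)$, $i_{k+1}=g(j_k)$ decrease to $i^*$ and $f(i^*)$. It is enough to show that the sizes of the sets have the same joint law as these integers.

Fix $m=a_0\ge\cdots\ge a_{K+1}\ge1$ and $n\ge b_0\ge\cdots\ge b_K\ge1$. Let $N_a$ and $N_b$ be the numbers of decreasing chains $(U_k)$ in $[m]$ and $(V_k)$ in $[n]$ with these sizes. For such chains, the probabilities
\[
 P_B:=\P{\beta_B(U_k)=V_k\text{ for all }k\le K},\qquad
 P_A:=\P{\beta_A(V_k)=U_{k+1}\text{ for all }k\le K}
\]
depend only on the sizes, because the law of each matrix is invariant under separate permutations of rows and columns. Since $A$ and $B$ are independent, the sets $I_k,J_k$ have the prescribed sizes with probability $N_aN_bP_AP_B$. On the other hand, $f(a_k)=b_k$ holds for all $k\le K$ with probability $N_bP_B$, and $g(b_k)=a_{k+1}$ holds for all $k\le K$ with probability $N_aP_A$. The product is the same.
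\end{proof}

From here to the end of Section \ref{sec:sqrt}, we take $m=n$.

\section{Payoffs with a finite mean or with tail index $1$}\label{sec:mean}
To make a column a best response, we spread the belief over the rows where that column is large. A few competing columns may do better because of exceptional entries. The next lemma shows that deleting a small proportion of the rows disposes of them.

\begin{lem}\label{lem:trim}
Let $c>0$, and let $Z_1,\ldots,Z_k\ge0$ be independent with $\sum_r\E{Z_r\wedge c}\le2c$. Let $D$ be the least number of terms that must be deleted for the others to sum to at most $6c$. Then $\P{D>6t}\le e^{-2t}$ for $t\ge1$. In particular, $\E{D}\to0$ along any sequence of such families with $\P{\sum_rZ_r>6c}\to0$.
\end{lem}
\begin{proof}
Put $u=c/t$ and $W=\sum_r(Z_r\wedge u)/u$. The summands lie in $[0,1]$ and $\E{W}\le2t$, so
\[
 \P{W>6t}\le e^{-6t}\E{e^W}\le e^{-6t+2(e-1)t}\le e^{-2t}.
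\]
If $W\le6t$, then at most $6t$ terms exceed $u$, and the others sum to at most $uW\le6c$. The last assertion follows from uniform integrability, as $D=0$ when $\sum_rZ_r\le6c$.
\end{proof}

\begin{thm}\label{thm:mean}
If $\E{X^+}<\infty$, then $R_n=n$ w.h.p. If $X\ge0$ has tail index $1$, then $R_n/n\to1$ in probability.
\end{thm}
\begin{proof}
Assume first that $\E{X^+}<\infty$, and shift $X$ so that $\P{X>0}=1/2$. Put $\mu=\E{X^+}>0$ and $\ve=\mu/100$, and choose $s>0$ with $\E{(X-s)^+}\le\ve$. Write $x^\flat=x^+\wedge s$ and $x^\sharp=(x-s)^+$, so that $x^+=x^\flat+x^\sharp$.

Apply Lemma \ref{lem:trim} to $(B_{rj}^\sharp)_{r\le n}$ with $c=\ve n$, for each column $j$. By the law of large numbers, the expected total number of deleted rows is $o(n)$. Hence w.h.p.\ there is a set $G$ of at least $n-\ve n/s$ rows with $\sum_{r\in G}B^\sharp_{rj}\le6\ve n$ for all $j$.

Let $P_j=\{r\mid B_{rj}>0\}$. By Hoeffding's inequality and a union bound, w.h.p.\ all $j\ne j'$ satisfy
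\[
 \sum_{r\in P_j}B^\flat_{rj}\ge(\mu-2\ve)n,\qquad
 \sum_{r\in P_j}B^\flat_{rj'}\le(\mu/2+\ve)n.
\]
Over the rows of $P_j\cap G$, column $j$ therefore sums to at least $(\mu-3\ve)n$, and every other column sums to at most $(\mu/2+7\ve)n$. So $j$ is the best response to the uniform belief on $P_j\cap G$. The same holds for the rows, and nothing is eliminated.

For the second assertion, we may assume $\E{X}=\infty$. Put $L(t)=\E{X\wedge t}$. Karamata's theorem gives $tH(t)=o(L(t))$ \citep[Proposition 1.5.9a]{bin87}, and hence $\E{(X\wedge t)^2}=2\int_0^tsH(s)\dd s=o(tL(t))$. Choose $c_n>0$ with $nL(c_n)=c_n$. Then $c_n/n\to\infty$, $nH(c_n)\to0$ and $n\E{(X\wedge c_n)^2}=o(c_n^2)$. By Chebyshev's inequality, a sum of $k\le n$ independent copies of $X$, or of $X\wedge c_n$, equals $(k/n+o_{\mathbb P}(1))c_n$, uniformly in $k$.

Take $i=\lceil3n/4\rceil$, choose $s$ with $H(s)=1/12$, and let $P=\{r\le i\mid B_{r1}>s\}$. We have $|P|\le n/6$ w.h.p. Given such a $P$, apply Lemma \ref{lem:trim} to $(B_{rj})_{r\in P}$ with $c=c_n/12$, for each $j\ge2$. This produces a set $P'\subset P$ of expected size $o(n)$ such that each of these columns sums to at most $c_n/2$ over $P\setminus P'$. For the first column,
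\[
 \sum_{r\in P}(B_{r1}\wedge c_n)\ge\sum_{r\le i}(B_{r1}\wedge c_n)-ns=\Bigl(\frac34+o_{\mathbb P}(1)\Bigr)c_n.
\]
The set $P'$ depends on the first column only through $P$. Its contribution to the left-hand side thus has conditional mean at most $12L(c_n)|P'|=o_{\mathbb P}(c_n)$. We conclude that $1\in\beta_B([i])$ w.h.p.

It follows that $f(i)/n\to1$ and $g(i)/n\to1$ in probability. By monotonicity, $g(f(i'))\ge i'$ holds w.h.p.\ for $i'=\lceil(1-\ve)n\rceil$ and every fixed $\ve\in(0,1/4)$. Proposition \ref{prop:red} completes the proof.
\end{proof}

\section{The transition at tail index $1/2$}\label{sec:lin}
In this section, $X\ge0$ has tail index $\gamma\in(0,1)$. We fix $\gamma'\in(\gamma,1)$, and $C$ denotes constants depending only on $\gamma'$ and the law of $X$. Normalize each row by its maximum, and define the \emph{score} of a column by
\[
 M_r:=\max_jB_{rj},\qquad Y_{rj}:=\frac{B_{rj}}{M_r}\in(0,1],\qquad T_j(i):=\sum_{r\le i}Y_{rj}.
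\]
The rows of $Y$ are i.i.d. The score nearly decides whether a column is a best response.

\begin{lem}\label{lem:score}
If $j\in\beta_B([i])$, then $T_j(i)\ge1$. Conversely, if $j$ maximizes $\sum_{r\in P}Y_{rj}$ for some nonempty $P\subset[i]$, then $j\in\beta_B([i])$.
\end{lem}
\begin{proof}
Let $j$ be a best response to $p$, with payoff $v>0$. As the payoffs are nonnegative, $p_rM_r\le v$ for each $r$. Hence $v=\sum_rp_rM_rY_{rj}\le vT_j(i)$. For the converse, take $p_r$ proportional to $1/M_r$ on $P$.
\end{proof}

\begin{lem}\label{lem:entry}
For $u\in(0,1]$, we have $n\P{Y_{11}\ge u}\to u^{-\gamma}$. Moreover, for $n\ge3$,
\[
 \P{Y_{11}\ge u}\le\frac{Cu^{-\gamma'}}n,\qquad
 \P{Y_{11}\ge u,\ Y_{12}\ge u}\le\frac{Cu^{-2\gamma'}}{n^2}.
\]
\end{lem}
\begin{proof}
We first note that
\begin{equation}\label{eq:potter}
 H(ut)\le Cu^{-\gamma'}H(t)\qquad(t>0,\ 0<u\le1).
\end{equation}
For $ut$ above some $t_0$, this is Potter's bound \citep[Theorem 1.5.6]{bin87}. For $ut<t_0$, it follows from $H(t)\ge C^{-1}\min\{1,t^{-\gamma'}\}$.

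Let $M'=\max_{j\ge2}B_{1j}$, so that $\P{Y_{11}\ge u}=\E{H(uM')}$. The variable $H(M')$ is the minimum of $n-1$ independent uniform variables. Thus $nH(M')$ has mean $1$ and a bounded second moment, while $M'\to\infty$ in probability. Together with \eqref{eq:potter}, this gives the limit and the first bound. With $M''=\max_{j\ge3}B_{1j}$, the last probability is at most $\E{H(uM'')^2}$, and $\E{H(M'')^2}=2/(n(n-1))$.
\end{proof}

\begin{prop}\label{prop:lln}
We have $\max_{i\le n}|f(i)/n-\Phi(i/n)|\to0$ in probability.
\end{prop}
\begin{proof}
Since $f$ is monotone and $\Phi$ is continuous, it suffices to treat $i=\lfloor qn\rfloor$ for a fixed $q\in(0,1]$. By Lemma \ref{lem:entry}, for each $\delta>0$ the entries $Y_{r1}\ge\delta$ and $Y_{r2}\ge\delta$ with $r\le i$ converge to two independent Poisson processes. Each has mean number $qu^{-\gamma}$ of points in $[u,1]$, for $\delta\le u\le1$. The smaller entries satisfy
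\begin{equation}\label{eq:small}
 \E{\sum_{r\le i}Y_{r1}\one\{Y_{r1}<\delta\}}\le C\delta^{1-\gamma'}.
\end{equation}
Therefore $(T_1(i),T_2(i))$ converges in distribution to two independent copies of $\tilde S_q$, where $\tilde S$ is obtained from $S$ by capping every jump at $1$. The variable $\tilde S_q$ has no atoms, as its L\'evy measure is infinite, and $\tilde S_q\ge1$ if and only if $S_q\ge1$. By exchangeability and Chebyshev's inequality, the proportion of columns with $T_j(i)\ge1$ tends to $\Phi(q)$.

In view of Lemma \ref{lem:score}, it remains to show that $\P{T_1(i)\ge1,\ 1\notin\beta_B([i])}\to0$. Let $\ve>0$ and $P=\{r\le i\mid Y_{r1}\ge\delta\}$. We choose $\eta$, then $\delta$, then $K$, so that for large $n$ the following holds outside an event of probability $\ve$:
\[
 T_1(i)\notin[1,1+2\eta),\qquad \sum_{r\in P}Y_{r1}\ge T_1(i)-\eta,\qquad |P|\le K.
\]
This is possible by the absence of atoms, by \eqref{eq:small} and by Lemma \ref{lem:entry}. Put $u=\min\{\delta,\eta/K\}$. The expected number of triples $(j,r,s)$ with $j\ge2$, $r<s$ and $Y_{r1},Y_{s1},Y_{rj},Y_{sj}\ge u$ is $O(n^3\cdot n^{-4})$. So w.h.p.\ no column $j\ge2$ has two entries of size at least $u$ within $P$, and then $\sum_{r\in P}Y_{rj}\le1+\eta$. If $T_1(i)\ge1$, the first column sums to at least $1+\eta$ over $P$, and Lemma \ref{lem:score} applies.
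\end{proof}

The value $1/2$ enters through the shape of $\Phi$.

\begin{lem}\label{lem:phi}
If $\gamma\le1/2$, then $\Phi(q)<q$ for all $q>0$. If $\gamma>1/2$, then $q_\gamma\in(0,1)$, and $\Phi(q)-q$ is positive on $(0,q_\gamma)$ and negative on $(q_\gamma,1]$.
\end{lem}
\begin{proof}
Put $a=\Gamma(1-\gamma)$, and let $Z>0$ satisfy $\E{e^{-\lambda Z}}=e^{-\lambda^\gamma}$. Then $S_q$ is distributed as $(aq)^{1/\gamma}Z$, so $\Phi(q)=\P{Z^{-\gamma}\le aq}$. By \citet{pol46}, the density of $Z$ is
\[
 \frac1\pi\int_0^\infty e^{-xr}\,e^{-r^\gamma\cos\pi\gamma}\sin(r^\gamma\sin\pi\gamma)\dd r.
\]
For $\gamma\le1/2$ we have $\cos\pi\gamma\ge0$, so this is strictly less than
\[
 \frac{\sin\pi\gamma}{\pi}\int_0^\infty e^{-xr}r^\gamma\dd r=\frac\gamma a\,x^{-1-\gamma}.
\]
Integrating over $x\ge(aq)^{-1/\gamma}$ gives $\Phi(q)<q$.

Now let $\gamma>1/2$. The series for stable densities \citep[Section XVII.6]{fel71} gives
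\[
 \Phi(q)=\sum_{k\ge1}\frac{(-1)^{k-1}(aq)^k}{k!\,\Gamma(1-k\gamma)}
 =q-\frac{a^2}{2\Gamma(1-2\gamma)}q^2+O(q^3).
\]
As $\Gamma(1-2\gamma)<0$, we have $\Phi(q)>q$ for small $q>0$. By Zolotarev's duality (in the same section of \citealp{fel71}), the density of $Z^{-\gamma}$ is a constant multiple of the restriction to $(0,\infty)$ of a stable density of index $1/\gamma$. Stable densities are unimodal \citep{yam78}, so $\Phi(q)-q$ is first convex and then concave. It vanishes at $0$, is positive just after $0$, and is negative at $1$. Hence it has exactly one positive zero, where it changes sign.
\end{proof}

\begin{thm}\label{thm:lin}
If $X\ge0$ has tail index $\gamma\in(0,1)$, then $R_n/n\to q_\gamma$ in probability. We have $q_\gamma=0$ for $\gamma\le1/2$ and $0<q_\gamma<1$ for $\gamma>1/2$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:lln}, applied to both $f$ and $g$, we have $g(f(i))/n-\Phi(\Phi(i/n))\to0$ in probability, uniformly in $i$. As $\Phi$ is increasing, Lemma \ref{lem:phi} shows that $\Phi(\Phi(q))-q$ is positive on $(0,q_\gamma)$ and negative on $(q_\gamma,1]$. Hence $i^*/n\to q_\gamma$, and we conclude by Proposition \ref{prop:red}.
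\end{proof}

\section{The limit law below $1/2$}\label{sec:sqrt}
We now assume that $X\ge0$ has a density $h$ such that $th(t)/H(t)$ is bounded and tends to $\gamma\in(0,1/2)$. Then $X$ has tail index $\gamma$. We keep the notation of Section \ref{sec:lin}, taking $\gamma'\in(\gamma,1/2)$.

The law of $Y_{11}$ has an atom of mass $1/n$ at $1$, and a density $\varphi_n/n$ on $(0,1)$, where $\varphi_n(u)=n\E{M'h(uM')}$. The proof of Lemma \ref{lem:entry} gives
\begin{equation}\label{eq:dens}
 \varphi_n(u)\le Cu^{-1-\gamma'},\qquad\varphi_n(u)\to\gamma u^{-1-\gamma}.
\end{equation}

Call the column with $Y_{rj}=1$ the \emph{winner} of row $r$. The winners are independent and uniform on $[n]$, and each is a best response. Thus a new row typically adds one to $f$. There are two main corrections: two rows can share a winner, and two rows can jointly support a column that wins neither. For $r\ne s$, put
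\[
 k^-_{rs}:=\one\{\text{$r$ and $s$ have the same winner}\},\qquad
 k^+_{rs}:=\#\{j\mid Y_{rj}<1,\ Y_{sj}<1,\ Y_{rj}+Y_{sj}\ge1\},
\]
and $V(i):=\sum_{r<s\le i}(k^+_{rs}-k^-_{rs})$. We have $\E{k^-_{12}}=1/n$. By \eqref{eq:dens} and dominated convergence,
\begin{equation}\label{eq:c}
 n\E{k^+_{12}}\to\int_0^1\gamma u^{-1-\gamma}\bigl((1-u)^{-\gamma}-1\bigr)\dd u
 =1-\frac{\Gamma(1-\gamma)^2}{\Gamma(1-2\gamma)}=c_\gamma\in(0,1).
\end{equation}

\begin{lem}\label{lem:err}
There is a nonnegative nondecreasing process $D$ with $f(i)\le i+V(i)+D(i)$ and $\E{D(i)}\le Ci^3/n^2$ for all $i\le n$.
\end{lem}
\begin{proof}
Let $D_1(i)$ count the triples of rows in $[i]$ with a common winner, so that $\E{D_1(i)}\le i^3/n^2$. By Bonferroni's inequality, the first $i$ rows have at most $i-\sum_{r<s\le i}k^-_{rs}+D_1(i)$ distinct winners.

Let $D_2(i)$ count the triples $(j,r,s)$, with distinct $r,s\le i$, such that $u=Y_{rj}$ and $v=Y_{sj}$ satisfy
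\[
 v\le u,\qquad 0<1-u-v\le W_v:=\sum_{t\in[i]\setminus\{r,s\}}Y_{tj}\one\{Y_{tj}\le v\}.
\]
Consider a column in $\beta_B([i])$ that wins none of the first $i$ rows. Its score is at least $1$ by Lemma \ref{lem:score}. Looking at its two largest entries, we see that it is counted either by some $k^+_{rs}$ or by $D_2(i)$. So $D=D_1+D_2$ satisfies the first inequality.

Put $q=i/n$. For fixed $v$, \eqref{eq:dens} gives $\E{W_v}\le Cqv^{1-\gamma'}$ and $\E{W_v^2}\le Cqv^{2-2\gamma'}$. By the independence of the rows,
\[
 \E{D_2(i)}\le\frac{Ci^2}n\iint_{v\le u,\ u+v<1}(uv)^{-1-\gamma'}\,\P{W_v\ge1-u-v}\dd u\dd v.
\]
Where $u\le1/4$, the probability is at most $4\E{W_v^2}$. This part of the integral is at most $Cq\int_0^1v^{1-4\gamma'}\dd v$. Where $u>1/4$, we bound $u^{-1-\gamma'}$ by a constant, and the integral of the probability over $u$ is at most $\E{W_v}$. This part is at most $Cq\int_0^1v^{-2\gamma'}\dd v$. Both integrals are finite because $\gamma'<1/2$.
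\end{proof}

We shall use a truncation. For $\eta\in(0,1)$, let $k^\eta_{rs}$ count those columns in $k^+_{rs}$ with $Y_{rj}+Y_{sj}\ge1+\eta$. By \eqref{eq:dens},
\[
 \omega(\eta):=\lim_{n\to\infty}n\E{k^+_{12}-k^\eta_{12}}\to0\qquad(\eta\to0).
\]
Let $N_{rs}:=\#\{j\mid Y_{rj}\ge\eta,\ Y_{sj}\ge\eta\}$, so that $k^\eta_{rs}+k^-_{rs}\le N_{rs}$. For fixed $\eta$, Lemma \ref{lem:entry} yields
\begin{equation}\label{eq:mom}
 \E{N_{12}}=O(n^{-1}),\qquad\E{N_{12}(N_{12}-1)}=O(n^{-2}),\qquad\E{N_{12}N_{13}}=O(n^{-2}).
\end{equation}

\begin{prop}\label{prop:local}
Fix $K>0$. Then w.h.p.\ $f(i)=i+V(i)$ for all $i\le K\sqrt n$. Moreover, the jump times and jump sizes of $t\mapsto V(\lfloor\sqrt{nt}\rfloor)$ on $[0,K^2]$ converge in distribution to those of a random walk that steps up at rate $c_\gamma/2$ and down at rate $1/2$.
\end{prop}
\begin{proof}
The inequality $f(i)\le i+V(i)$ holds w.h.p.\ on this range by Lemma \ref{lem:err}. For the reverse one, consider the following properties of the first $K\sqrt n$ rows:
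\begin{itemize}
 \item[(a)] $k^+_{rs}=k^\eta_{rs}$ for all pairs;
 \item[(b)] $N_{rs}\le1$ for all pairs;
 \item[(c)] no column has three entries of size at least $\eta$.
\end{itemize}
By \eqref{eq:mom} and Lemma \ref{lem:entry}, they all hold with probability at least $1-K^2\omega(\eta)-o(1)$. Assume them, and let $j$ be counted by $k^+_{rs}$. By (b), every other column sums to less than $1+\eta$ over $\{r,s\}$. By (a) and Lemma \ref{lem:score}, $j$ is then a best response to a belief on $\{r,s\}$. By (c), it is counted for no other pair and wins none of the rows considered. Since $[i]$ has at least $i-\sum_{r<s\le i}k^-_{rs}$ distinct winners, we get $f(i)\ge i+V(i)$. Letting $\eta\to0$ proves the first assertion.

For the second, consider the indicators $k^-_{rs}$ and $\one\{k^\eta_{rs}\ge1\}$ for $r<s\le K\sqrt n$. Each is independent of the family of those indexed by pairs disjoint from $\{r,s\}$. Call two indicators neighbours if their pairs intersect. The Poisson approximation theorem of \citet[Theorem 2]{arr89} bounds the total variation distance to independent Poisson variables with the same means by a constant times $b_1+b_2$. Here $b_1$ sums the products of the means over all neighbours, and $b_2$ sums the means of the products over distinct neighbours. There are $O(n^{3/2})$ terms, each $O(n^{-2})$ by \eqref{eq:mom}, so both sums vanish in the limit. Up to time $t$ there are $(1+o(1))nt/2$ pairs. The claim now follows from \eqref{eq:c}, (a) and (b) on letting $\eta\to0$.
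\end{proof}

\begin{prop}\label{prop:tail}
We have $\lim_{K\to\infty}\limsup_{n\to\infty}\P{f(i)\ge i\text{ for some }i\ge K\sqrt n}=0$.
\end{prop}
\begin{proof}
Put $i_0=\lceil K\sqrt n\rceil$, $\theta=(1-c_\gamma)/2$ and $U_i=nV(i)/\binom i2$. This is a U-statistic of the i.i.d.\ rows, hence a reverse martingale in $i$, and its mean tends to $-2\theta$. Let $V^\eta$ be $V$ with $k^+$ replaced by $k^\eta$. By \eqref{eq:mom}, the variance of $V^\eta(i_0)$ is $O(i_0^2/n)$. Thus, with $C_\eta$ independent of $K$,
\[
 \limsup_{n\to\infty}\E{|U_{i_0}-\E{U_{i_0}}|}\le C_\eta/K+2\omega(\eta).
\]
By Doob's maximal inequality, the probability that $U_i>-\theta$ for some $i\ge i_0$ tends to zero as $n\to\infty$ and then $K\to\infty$. Outside this event, $V(i)\le-\theta i^2/(4n)$ for all $i\ge i_0$.

Let $\ve\in(0,1/2)$. By Lemma \ref{lem:err} and Markov's inequality on dyadic intervals,
\[
 \P{D(i)\ge\frac{\theta i^2}{4n}\text{ for some }i_0\le i\le\ve n}
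 \le\sum_{\ell:\,2^\ell\le2\ve n}\frac{C2^\ell}{\theta n}\le\frac{4C\ve}\theta.
\]
Outside both events, $f(i)<i$ for $i_0\le i\le\ve n$. For $i\ge\ve n$, the same holds w.h.p.\ by Proposition \ref{prop:lln} and Lemma \ref{lem:phi}. As $\ve$ is arbitrary, the proof is complete.
\end{proof}

\begin{thm}\label{thm:sqrt}
Under the assumption of this section, $R_n^2/n$ converges in distribution to the law with density $(1-c_\gamma)e^{-(1+c_\gamma)t}I_0(2\sqrt{c_\gamma}\,t)$ on $(0,\infty)$.
\end{thm}
\begin{proof}
Let $V'$ be the independent copy of $V$ associated with $g$. By Proposition \ref{prop:local}, w.h.p.\ all $i\le K\sqrt n$ satisfy
\[
 g(f(i))-i=V(i)+V'(i+V(i)),
\]
and $\max_{i\le K\sqrt n}|V(i)|$ is tight. In the time scale $t=i^2/n$, this process therefore converges to a walk $\xi$, started at $0$, that steps up at rate $c_\gamma$ and down at rate $1$. If $f(i)<i$ and $g(i)<i$, then $g(f(i))<i$. So Proposition \ref{prop:tail} shows that $i^*/\sqrt n$ is tight, and $(i^*)^2/n$ converges in distribution to $\sup\{t\mid\xi_t\ge0\}$.

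This supremum is the time of the last step from $0$ to $-1$. From $-1$, the walk never returns to $0$ with probability $1-c_\gamma$. The density is thus $(1-c_\gamma)\P{\xi_t=0}$, which is the stated expression. Proposition \ref{prop:red} transfers the result to $R_n$.
\end{proof}

\begin{rem}
As $\gamma\to0$, we have $c_\gamma\to0$ and the limit becomes the standard exponential law. This is also the limit for point beliefs, where only the shared winners matter. As $\gamma\nearrow1/2$, we have $c_\gamma\to1$ and the drift of $\xi$ disappears, in agreement with Theorem \ref{thm:lin}.
\end{rem}

\section{Imbalanced games via the Tukey depth}\label{sec:imb}
We return to an arbitrary atomless $X$, whose law we denote by $\mu$. The function $\Lambda^*$ is nonnegative and nondecreasing. Chernoff's bound gives $\Lambda^*(x)\le-\log H(x)$, and $H(X)$ is uniform on $(0,1)$, so $\rho_X\in[0,1]$. The following is the truncation step from the usual proof of Cram\'er's theorem.

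\begin{lem}\label{lem:tilt}
Let $H(x)>0$ and $\ve>0$. There is a compactly supported probability measure $Q$, with bounded density with respect to $\mu$, whose mean exceeds $x$ and whose relative entropy with respect to $\mu$ is at most $\Lambda^*(x)+\ve$.
\end{lem}
\begin{proof}
Take $b>|x|$ with $\mu((x,b])>0$. The function $\psi_b(\theta)=\theta x-\log\E{e^{\theta X}\one\{|X|\le b\}}$ on $[0,\infty)$ is continuous and tends to $-\infty$. Tilt the restriction of $\mu$ to $[-b,b]$ by a maximizer $\theta$ and normalize. The resulting law has mean at least $x$, with equality if $\theta>0$, so its relative entropy is $\max\psi_b$. The functions $\psi_b$ decrease with $b$ and have compact superlevel sets, whence $\max\psi_b\to\Lambda^*(x)$ as $b\to\infty$. Fix a large $b$, and mix in a small multiple of $\mu$ conditioned on $(x,b]$. This makes the mean exceed $x$, and the entropy bound follows by convexity.
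\end{proof}

\begin{thm}\label{thm:imb}
Let $m\to\infty$ and $(\log n)/m\to\rho\in(0,\infty)$. Then $C_{m,n}/n$ tends in probability to $1$ if $\rho<\rho_X$, and to $0$ if $\rho>\rho_X$.
\end{thm}
\begin{proof}
Write $B_j\in\R^m$ for the $j$-th column of $B$, and condition on $B_1=x$.

Suppose $\rho<\rho'<\rho_X$. By the law of large numbers, w.h.p.\ $\sum_r\Lambda^*(x_r)>m\rho'$. Chernoff's bound then provides a nonzero $\theta\in[0,\infty)^m$ with $\P{\ip{\theta,B_2}\ge\ip{\theta,x}}\le e^{-m\rho'}$. By a union bound, the first column is w.h.p.\ the best response to the belief proportional to $\theta$. Hence $f(m)/n\to1$ in probability. Also $g(m^2)=m$ w.h.p., since a given row is the best response to none of the first $m^2$ columns with probability $(1-1/m)^{m^2}$. So $i^*=m$ w.h.p., and Proposition \ref{prop:red} applies.

Now suppose $\rho>\rho_X+4\ve$ with $\ve>0$. It suffices to show that $1\notin\beta_B([m])$ w.h.p. Choose $K\ge2$ with $(1+\log2K)/K<\ve/2$, and points $z_k$ with $H(z_k)=1-k/K$ for $1\le k<K$. Let $Q^{(k)}$ be given by Lemma \ref{lem:tilt} for $z_k$ and $\ve/2$. We define a point $y$, which exceeds $x$ in every coordinate almost surely, and a product measure $Q=\bigotimes_rQ_r$.
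\begin{itemize}
 \item If $x_r\le z_{K-1}$, let $k$ be least with $x_r\le z_k$, and put $y_r=z_k$ and $Q_r=Q^{(k)}$.
 \item Otherwise, choose $y_r$ with $H(y_r)=H(x_r)/2$, and let $Q_r$ be $\mu$ conditioned on $(y_r,\infty)$.
\end{itemize}
By monotonicity, $K^{-1}\sum_{k<K}\Lambda^*(z_k)\le\rho_X$. Averaged over $x_r$, the relative entropy of $Q_r$ is therefore at most $\rho_X+\ve/2+(1+\log2K)/K<\rho_X+\ve$. So, w.h.p., that of $Q$ is at most $m(\rho_X+2\ve)$. Under $Q$, the logarithm of $\dd Q/\dd\mu^{\otimes m}$ has variance $O(m)$, uniformly in $x$, because the coordinates of the second kind contribute constants. Thus the density is at most $e^{m(\rho_X+3\ve)}$ with $Q$-probability $1-o(1)$.

Let $\zeta$ have law $Q$. There are constants $\delta,b>0$ such that, in each coordinate of the first kind, $\zeta_r-y_r$ has mean at least $\delta$ and is at most $b$. In the other coordinates it is positive. Applying Markov's inequality to the coordinates of the first kind gives $Q(\ip{c,\zeta-y}\ge0)\ge\delta/b$ for every $c\in[0,\infty)^m$. Changing the measure, we obtain for large $m$
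\begin{equation}\label{eq:depth}
 \inf_{c\in[0,\infty)^m}\P{\ip{c,B_2-y}\ge0}\ge\frac\delta{2b}\,e^{-m(\rho_X+3\ve)}.
\end{equation}

For $j\ge2$, independently let $W_j=B_j$ with probability $1/2$, and $W_j=y-e_r$ with probability $1/(2m)$ for each standard basis vector $e_r$. If $c$ has a negative coordinate, then $\P{\ip{c,W_2-y}\ge0}\ge1/(2m)$. Together with \eqref{eq:depth}, this shows that the Tukey depth of $y$ with respect to $W_2$ is at least $3m/(n-1)$ for large $m$. By Theorem \ref{thm:hlo}, w.h.p.
\[
 y=\sum_{j\ge2}\lambda_jB_j+\sum_r\nu_r(y-e_r)
\]
with nonnegative coefficients of total one. Putting $\lambda=\sum_j\lambda_j$, this reads $\sum_j\lambda_jB_j=\lambda y+\nu$. If $\lambda$ were zero, then $\nu$ would be zero too, so $\lambda>0$. The mixed strategy $(\lambda_j/\lambda)_j$ then pays at least $y_r>x_r$ against each row $r$, and it strictly dominates the first column.
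\end{proof}

\begin{rem}
For Gaussian payoffs, $\Lambda^*(x)=(x^+)^2/2$ after standardization, so the threshold is $n=e^{(1/4+o(1))m}$. For domination by pure strategies it is $n=e^{(1+o(1))m}$ for every $X$, since $x$ is dominated by a given column with probability $\prod_rH(x_r)$. If $X^+$ has no exponential moment, then $\rho_X=0$.
\end{rem}

\section{Concluding remarks}\label{sec:con}
We have determined the limiting proportion of rationalizable strategies in a square game for all payoffs with $\E{X^+}<\infty$, and for all nonnegative payoffs with a positive tail index. It equals $1$ for $\gamma\ge1$, lies strictly between $0$ and $1$ for $1/2<\gamma<1$, and vanishes for $\gamma\le1/2$. We also obtained the limit law on the scale $\sqrt n$ below $1/2$, and the exponential threshold for imbalanced games.

At $\gamma=1/2$ we have proved only that $R_n/n\to0$. There $\Phi(q)=q-\pi q^3/12+O(q^5)$, and comparing the drift $i^3/n^2$ with fluctuations of size $i/\sqrt n$ suggests the order $n^{3/4}$ for Pareto payoffs. This is a heuristic, and we leave it as a conjecture. Our results for infinite mean also do not cover payoffs that are unbounded below, where Lemma \ref{lem:score} fails, or symmetric games, where Proposition \ref{prop:red} is not available.

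\end{document}
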